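# The sharp threshold for Gaussian approximation of nonparametric posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exponential-family regression with a Gaussian process prior of effective dimension $p$. When the likelihood has nonzero skewness, we show that the total variation distance from the posterior to its Laplace approximation has exact order $p/\sqrt n$. The same holds for the distance to the nearest Gaussian measure. We find the leading constants, including in the critical regime $p^2\asymp n$. For $p^2\gg n$, in a class of models containing logistic and Poisson regression, the posterior is asymptotically singular to every Gaussian measure. The best earlier bounds require $p^3\ll n$ in this model. For Matérn priors of smoothness $\alpha$ on $[0,1]^d$, the threshold is $\alpha=d/2$. We also extend the approximation theorem of Shang and Cheng, in its original form, to a strictly larger range of parameters.

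## 1. Introduction

### 1.1 Setting

We observe i.i.d. pairs $(X_i,Y_i)$, $i\le n$. The design density $q$ on $[0,1]^d$ is bounded above and away from zero. Given $X=x$, the response has density
$$\exp\{yf_0(x)-A(f_0(x))+c(y,x)\}.$$
Here $f_0$ is continuous, $A$ is finite on $\mathbb R$ (hence smooth), and $A''>0$. Some results also use
$$|A'''|\le KA''\quad\text{on }\mathbb R. \tag{1}$$
This holds with $K=1$ for normal, logistic, binomial and Poisson regression.

The prior $\Pi$ is a centred Gaussian process with continuous covariance $k$ and reproducing kernel Hilbert space $\mathbb H$. It may depend on $n$. Write $\Pi_n$ for the posterior, and $g_i=g(X_i)$ for any function $g$. The posterior mode $\hat f$ minimises
$$L(f)=\sum_i\{A(f_i)-Y_if_i\}+\tfrac12\|f\|_{\mathbb H}^2 .$$
Put $w_i=A''(\hat f_i)$ and $a_i=A'''(\hat f_i)$. Let $C$ be the reproducing kernel of the norm
$$|g|_\Gamma^2=\sum_iw_ig_i^2+\|g\|_{\mathbb H}^2,$$
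and let $C_{ij}=C(X_i,X_j)$. The *Laplace approximation* $\Gamma_n$ is the Gaussian process with mean $\hat f$ and covariance $C$. We study
$$D_n=\mathrm{TV}(\Pi_n,\Gamma_n),\qquad D_n^*=\inf_Q\mathrm{TV}(\Pi_n,Q),$$
where $Q$ runs over the laws of all Gaussian processes and may depend on the data.

### 1.2 Previous results

Shang and Cheng [SC, Theorem 3.2] proved, for $d=1$ and without a rate, that the posterior is close in total variation to a measure $P_0$ which is Gaussian when the prior is. We recall their conditions in §1.4.

Spokoiny and Panov [SP] and Spokoiny [S] obtained bounds of order $\sqrt{p^3/n}$, up to model-dependent factors. Kasprzak, Giordano and Broderick [KGB] reduced the power of the dimension. Katsevich [K] identified the cubic leading term of the error, and showed by examples that $N^2\ll n$ can be necessary in finite dimension $N$. The strongest dimension-free bound I know of is due to Katsevich and Spokoiny [KS]. Apart from tail terms, it reads
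$$D_n\lesssim \sup\|\nabla^3L\|_{\mathsf D}\cdot\operatorname{tr}\big(\nabla^2L(\hat f)^{-1}\mathsf D^2\big). \tag{2}$$
Here $\mathsf D^2\preceq\nabla^2L(\hat f)$ is a free matrix, $\|\cdot\|_{\mathsf D}$ is the associated operator norm, and the supremum is over a neighbourhood of $\hat f$.

In nonparametric regression, spatially localised directions make this operator norm large. Remark 10 shows that the right side of (2) is at least of order $\sqrt{p^3/n}$ for *every* choice of $\mathsf D$. The recent papers [KK, PK] construct more accurate non-Gaussian approximations, with conditions again expressed through such operator norms.

### 1.3 New results

The first result holds for every data set and every Gaussian prior. It has no tail term and no operator norm.

**Theorem 1.** *There is a universal constant $c_0$ such that, under (1),*
$$D_n\le c_0K\Big(\sum_iw_iC_{ii}^2\,e^{4K^2C_{ii}}\Big)^{1/2}.$$

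For the asymptotic results, let $p=p_n\to\infty$ with $p\le n^{1-c}$ for some $c>0$. Put
$$\sigma=\sqrt{p/n},\qquad \varepsilon=p/\sqrt n,\qquad \mathcal N(g)=\|g\|_2^2+n^{-1}\|g\|_{\mathbb H}^2 .$$
Implied constants never depend on $n$, and "w.h.p." means with probability tending to one. We use three conditions.

* **(H1)** $\|g\|_\infty^2\lesssim p\,\mathcal N(g)$ for $g\in\mathbb H$, and $\sup_xk(x,x)\le n^{O(1)}$.
* **(H2)** There are $f^*=f_n^*\in\mathbb H$ and $b_n\to0$ with $\|f^*-f_0\|_\infty+\sqrt p\,\|f^*-f_0\|_2+\sigma\|f^*\|_{\mathbb H}\lesssim b_n$.
* **(H3)** For some integer $l$, every $g\in C_c^\infty((0,1)^d)$ lies in $\mathbb H$ and satisfies $\mathcal N(g)\lesssim\|g\|_2^2+p^{-2l/d}\|\nabla^lg\|_2^2$.

Informally, (H1) and (H3) say that the posterior resolves spatial scale $p^{-1/d}$. With $\Phi$ the standard normal distribution function, define $\Psi(t)=2\Phi(t/2)-1$ and
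$$\tau_1^2=\frac14\sum_{i,j}a_ia_jC_{ii}C_{jj}C_{ij},\qquad \tau_3^2=\frac16\sum_{i,j}a_ia_jC_{ij}^3 .$$

**Theorem 2.** *Assume (H1) and (H2).*

*(a) If $\varepsilon=O(1)$, then $\tau_1,\tau_3\lesssim\varepsilon$ w.h.p., and*
$$D_n=\Psi\Big(\sqrt{\tau_1^2+\tau_3^2}\Big)+o_P(\varepsilon),\qquad D_n^*=\Psi(\tau_3)+o_P(\varepsilon). \tag{3}$$

*Assume also (H3) and $A'''\circ f_0\not\equiv0$.*

*(b) If $\varepsilon=O(1)$, then $D_n\asymp D_n^*\asymp p/\sqrt n$ w.h.p.*

*(c) If $\varepsilon\to\infty$ and (1) holds, then $D_n^*\to1$ in probability.*

*Thus, under (H1)–(H3), (1) and $A'''\circ f_0\not\equiv0$, the posterior is asymptotically Gaussian in total variation if and only if $p^2/n\to0$.*

The condition $A'''\circ f_0\not\equiv0$ always holds in Poisson regression. In logistic regression it holds unless $f_0\equiv0$. The proof shows that an asymptotically best Gaussian is $\Gamma_n$ shifted by $-\frac12\sum_ia_iC_{ii}C(\cdot,X_i)$, which is the mean correction of [K].

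**Corollary 3.** *Let $\Pi$ be a fixed prior with $\mathbb H=H^{\alpha+d/2}([0,1]^d)$ up to equivalent norms, such as a Matérn process of smoothness $\alpha>0$. Suppose that $f_0\in H^b$ for some $b>d/2$, that $A'''\circ f_0\not\equiv0$, and that (1) holds.*

1. *If $\alpha>d/2$, then $D_n\asymp D_n^*\asymp n^{-(2\alpha-d)/(4\alpha+2d)}$ w.h.p.*
2. *If $\alpha=d/2$, then $D_n$ and $D_n^*$ are bounded away from $0$ and $1$ w.h.p.*
3. *If $\alpha<d/2$, then $D_n^*\to1$ in probability.*

*For $d=1$, continuous $q$, and the Brownian motion prior $k(x,y)=1+\min(x,y)$, we have, in probability,*
$$D_n\to\Psi\Big(\frac{\sqrt{11\,\mathcal I}}{12}\Big),\qquad D_n^*\to\Psi\Big(\frac{\sqrt{2\,\mathcal I}}{12}\Big),\qquad \mathcal I=\int_0^1\Big(\frac{A'''(f_0)}{A''(f_0)}\Big)^2dx .$$

In Poisson regression $\mathcal I=1$. The two limits are then approximately $0.110$ and $0.047$, whatever $f_0$ and $q$ are. For comparison, the condition $p^3\ll n$ needed for (2) means $\alpha>d$.

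### 1.4 The Shang–Cheng approximation

Let $d=1$, let $m\ge1$ be an integer, and put $V(g,\tilde g)=\int A''(f_0)g\tilde g\,q$. By [SC, Proposition 2.1], the form $\int(g^{(m)})^2$ on $H^m$ has a $V$-orthonormal eigenbasis $(\varphi_\nu)$. Let $\gamma_\nu\asymp\nu^{2m}$ be its eigenvalues, with the zero eigenvalues replaced by $1$. Put
$$g[\nu]=V(g,\varphi_\nu),\quad J(g)=\sum_\nu\gamma_\nu g[\nu]^2,\quad \|g\|^2=V(g,g)+\lambda J(g),\quad \lambda=h^{2m},\quad h\asymp n^{-a}.$$
For $\psi>0$ let $\mu=m+\psi/2$, and assume $\sum\nu^{2\mu}f_0[\nu]^2<\infty$.

The prior of [SC] is proportional to $e^{-n\lambda J(f)/2}\,\Pi_0(df)$. The base measure $\Pi_0$ on $H^m$ need not be Gaussian, but satisfies
$$\Pi_0(\|f-f_0\|\le t)\ge c_1\exp(-c_2t^{-1/\mu})\qquad(t\ge h^\mu). \tag{4}$$
Let $\check f$ minimise $\sum_i\{A(f_i)-Y_if_i\}+\frac{n\lambda}2J(f)$, and define
$$P_0(df)\propto e^{-n\|f-\check f\|^2/2}\,\Pi_0(df).$$
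Their theorem gives $\mathrm{TV}(\Pi_n,P_0)\to0$ in probability when $m>1+\sqrt3/2$, $\psi<m-\frac12$, and
$$\max\Big\{\frac2{6m+3\psi-1},\ \frac{2m}{2m(4m+2\psi-3)+1},\ \frac1{4m}\Big\}<a\le\frac1{2m+1}.$$

**Theorem 4.** *For any $m\ge1$, $\mathrm{TV}(\Pi_n,P_0)\to0$ in probability in each of the following cases.*

*(a) $\Pi_0$ satisfies (4), $\psi\le2m$, and $\frac2{6m+3\psi-1}<a<\frac14$.*

*(b) $\Pi_0$ is the Gaussian base measure of [SC], under which the $f[\nu]\sim N(0,1/\theta_\nu)$ are independent with $\theta_\nu\asymp\nu^{2\mu+1}$; moreover $\psi\le2m-1$ and $0<a<\frac12$.*

*In case (b), (H1)–(H3) hold with $p=\min(h^{-1},n^{1/(2\mu+1)})$, so Theorem 2 applies.*

Part (a) contains [SC, Theorem 3.2]. I do not claim that the ranges in Theorem 4 are sharp.

## 2. Reduction and proof of Theorem 1

Let $E=\operatorname{span}\{k(\cdot,X_i)\}$. An element of $E$ is determined by its values at the design points. Under the prior, $f$ is the sum of a standard Gaussian vector in $(E,\|\cdot\|_{\mathbb H})$ and an independent process vanishing at the design points. Both $\Pi_n$ and $\Gamma_n$ reweight only the first component, so $D_n$ can be computed on $E$.

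The same holds for $D_n^*$. A Gaussian law on $E$ extends by adding the second component. Conversely, restricting to the design points does not increase total variation, and a Gaussian restriction is either a nondegenerate Gaussian on $E$ or singular to the posterior.

Let $z\in\mathbb R^N$ be the coordinates of $f-\hat f\in E$ in a $|\cdot|_\Gamma$-orthonormal basis. Then $u_i:=f_i-\hat f_i=\langle v_i,z\rangle$, where $\langle v_i,v_j\rangle=C_{ij}$. The Laplace approximation becomes $\gamma=N(0,I)$. The posterior becomes the log-concave measure $\pi\propto e^{-R}\gamma$, where
$$R=\sum_ir_i(u_i),\qquad r_i(t)=A(\hat f_i+t)-A(\hat f_i)-A'(\hat f_i)t-\tfrac12w_it^2 .$$
By the definition of $|\cdot|_\Gamma$ and by duality,
$$\sum_iw_i\langle v_i,x\rangle^2\le|x|^2,\qquad \Big|\sum_ic_iv_i\Big|^2\le\sum_i c_i^2/w_i. \tag{5}$$
Write $\rho(P,Q)=\int\sqrt{dP\,dQ}$, and recall that $1-\rho\le\mathrm{TV}\le\sqrt{1-\rho^2}$.

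**Lemma 5.** *If $R$ is smooth and $\pi\propto e^{-R}\gamma$ is a log-concave probability measure, then $\mathrm{TV}(\pi,\gamma)^2\le c_*\,\mathbb E_\gamma|\nabla R|^2$ for a universal constant $c_*$.*

*Proof.* By E. Milman [M, Theorem 5.5], two log-concave probability measures at total variation distance at most $1/2$ have Cheeger constants within a universal factor of each other. By Cheeger's inequality, every log-concave measure within distance $1/2$ of $\gamma$ therefore has Poincaré constant at most a universal $c_*$.

Let $\mathcal J=\mathbb E_\gamma|\nabla R|^2$. We may assume $c_*\mathcal J<1$. The measures $\pi_t\propto e^{-tR}\gamma$, $0\le t\le1$, are log-concave and depend continuously on $t$ in total variation. If $\mathrm{TV}(\pi_t,\gamma)\le1/2$, the Poincaré inequality for $\pi_t$ gives
$$\mathrm{TV}(\pi_t,\gamma)^2\le1-\rho(\pi_t,\gamma)^2=\operatorname{Var}_{\pi_t}\sqrt{d\gamma/d\pi_t}\le c_*t^2\mathcal J/4<1/4 .$$
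The distance starts at $0$ and can never equal $1/2$. So the displayed bound holds at $t=1$. ∎

*Proof of Theorem 1.* Condition (1) gives $|r_i'(t)|\le\frac12Kw_it^2e^{K|t|}$. By (5) and Cauchy–Schwarz,
$$\mathbb E_\gamma|\nabla R|^2\le\frac{K^2}4\sum_iw_i\,\mathbb E_\gamma\big[u_i^4e^{2K|u_i|}\big]\le\frac{\sqrt{210}}4K^2\sum_iw_iC_{ii}^2e^{4K^2C_{ii}} .$$
Apply Lemma 5. ∎

## 3. Exact asymptotics for fixed data

**Proposition 6.** *Let $p\to\infty$ and $\varepsilon=O(1)$. For any sequence of data sets with $\max_i|\hat f_i|\lesssim1$ and $\max_iC_{ii}\lesssim\sigma^2$, we have $\tau_1,\tau_3\lesssim\varepsilon$, and (3) holds with errors $o(\varepsilon)$.*

To avoid any growth condition on $A$, we use a variant of Borell's lemma [B].

**Lemma 7.** *Let $\pi$ be log-concave with a positive density, and let $S$ be a symmetric convex body. If $\pi(S/3)\ge(1-\eta)\pi(S)$ with $\eta<1/6$, then $\pi(S)\ge1-2\eta$.*

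*Proof.* For $s\ge1$ let $\nu_s=\pi(\cdot\mid sS)$ and $x_s=1-\nu_s(S/3)$. The midpoint of a point of $S^c$ and a point of $S/3$ lies outside $S/3$. Log-concavity therefore gives $x_s^2\ge\nu_s(S^c)(1-x_s)$, and so
$$x_s\le\eta+\nu_s(S^c)\le\eta+x_s^2/(1-x_s).$$
Thus $x_s\le1/3$ implies $x_s\le2\eta<1/3$. Since $x_1\le\eta$ and $x_s$ is continuous, $x_s\le2\eta$ for all $s$. Let $s\to\infty$. ∎

*Proof of Proposition 6.* We have $w_i\asymp1$, $\varepsilon^2=n\sigma^4$, $\sigma\lesssim n^{-1/4}$ and $\sigma/\varepsilon=p^{-1/2}\to0$. Expectations and convergence in probability refer to $\gamma$ unless indicated. Write
$$F=-\tfrac16\sum a_iu_i^3=F_1+F_3,\qquad F_1=-\tfrac12\sum a_iC_{ii}u_i .$$
Then $F_j$ lies in the $j$th Wiener chaos and has variance $\tau_j^2$. By (5) and the Gaussian Poincaré inequality, $\tau_1^2+\tau_3^2\le\mathbb E|\nabla F|^2\lesssim\varepsilon^2$.

**Step 1: the density.** Fix $\delta\in(0,1)$ such that $|r_i''(t)|\le w_i/4$ for $|t|\le\delta$. Let $S=\{\max_i|u_i|\le\delta\}$, and let $\gamma_S,\pi_S$ be the measures conditioned on $S$. A union bound gives $\gamma((S/3)^c)\le2ne^{-c\sqrt n}$. By (5), $\|\nabla^2R\|\le1/4$ on $S$, and
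$$\mathbb E_{\gamma_S}|\nabla R|^2\lesssim n\sigma^4,\qquad \mathbb E_{\gamma_S}|\nabla(R+F)|^2\lesssim n\sigma^6. \tag{6}$$

Let $\bar R=R-\mathbb E_{\gamma_S}R$ and $\Lambda(t)=\log\mathbb E_{\gamma_S}e^{-t\bar R}$. For $0\le t\le2$, the measure $\nu_t\propto e^{-tR}\gamma_S$ is $\frac12$-strongly log-concave. As in [KGB], we apply the Bakry–Émery log-Sobolev inequality:
$$0\le\Lambda(t)=\mathrm{KL}(\gamma_S\,\|\,\nu_t)\le t^2\,\mathbb E_{\gamma_S}|\nabla R|^2\lesssim\varepsilon^2 .$$
So the density $\ell=d\pi_S/d\gamma$ satisfies
$$\mathbb E(\ell-1)^2=e^{\Lambda(2)-2\Lambda(1)}/\gamma(S)-1\lesssim\varepsilon^2. \tag{7}$$
Cauchy–Schwarz gives $\pi_S((S/3)^c)=o(\varepsilon)$. Lemma 7 then gives $\pi(S^c)=o(\varepsilon)$, so we may replace $\pi$ by $\pi_S$.

By symmetry, $\mathbb E_{\gamma_S}F=0$. The second bound in (6) and the Poincaré inequality for $\gamma_S$ yield
$$\log\ell=F-\Lambda(1)+o(\varepsilon)\quad\text{in probability}. \tag{8}$$

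**Step 2: $F_3$ is asymptotically normal and independent of all quadratics.** We use the integration-by-parts method of [NO]; see also [NR].

Let $T=-\frac16\sum a_iv_i^{\otimes3}$, and let $I_j$ denote the $j$th multiple Wiener–Itô integral. Then $F_3=I_3(T)$ and $\tau_3^2=6\|T\|_{\rm HS}^2$. View $T$ as a linear map from vectors to matrices. By (5), $\sum_jC_{ij}^2\lesssim\sigma^2$. Hence, for any numbers $c_i$,
$$\Big\|\sum_ic_iv_i^{\otimes2}\Big\|_{\rm HS}^2=\sum_{i,j}c_ic_jC_{ij}^2\lesssim\sigma^2\sum_ic_i^2. \tag{9}$$
Taking $c_i=a_i\langle v_i,x\rangle$ shows that $\|T\|_{\rm op}\lesssim\sigma$.

Let $P$ be a polynomial of degree at most two with bounded variance. Then $\nabla P=b+Hz$ with $|b|+\|H\|_{\rm HS}\lesssim1$. The product formula gives
$$|\nabla F_3|^2=3\tau_3^2+36I_2(T^*T)+9I_4(TT^*),$$
$$\langle\nabla F_3,\nabla P\rangle=3I_2(Tb)+3I_3(TH)+6I_1(T^*H).$$
Here $TH$ is a composition of linear maps, and $T^*H$ is $T^*$ applied to the matrix $H$. In $L^2(\gamma)$, therefore, $|\nabla F_3|^2-3\tau_3^2=O(\sigma\varepsilon)$ and $\langle\nabla F_3,\nabla P\rangle=O(\sigma)$.

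Let $\phi(s)=\mathbb Ee^{\mathrm isF_3/\varepsilon+\mathrm iP}$. The identity $\mathbb E[F_3G]=\frac13\mathbb E\langle\nabla F_3,\nabla G\rangle$ gives, for bounded $s$,
$$\phi'(s)=-s(\tau_3/\varepsilon)^2\phi(s)+O(\sigma/\varepsilon).$$
Consequently
$$\mathbb Ee^{\mathrm isF_3/\varepsilon+\mathrm iP}=e^{-s^2\tau_3^2/(2\varepsilon^2)}\,\mathbb Ee^{\mathrm iP}+o(1). \tag{10}$$

It now suffices to argue along subsequences on which $\varepsilon$ converges, passing to further subsequences as needed. Let $Z,Z'$ be independent standard normal variables. Let $Q^*$ be the Gaussian with $\gamma$-density $e^{F_1-\tau_1^2/2}$. Any nondegenerate Gaussian $Q$ has $\gamma$-density $e^P$ with $\deg P\le2$. For such $P\neq0$, the Carbery–Wright inequality [CW] states that
$$\gamma\big(|P|\le t\|P\|_{L^2}\big)\lesssim\sqrt t. \tag{11}$$

**Step 3: the case $\varepsilon\to0$.** Suppose $\tau_j/\varepsilon\to t_j$. By (7), (8) and (10), the variables
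$$(\ell-1)/\varepsilon\quad\text{and}\quad(\ell-dQ^*/d\gamma)/\varepsilon$$
are bounded in $L^2$ and converge in law to $t_3Z+t_1Z'$ and $t_3Z$. Since $\Psi(t)\sim t/\sqrt{2\pi}=\frac12\mathbb E|tZ|$ as $t\downarrow0$, this gives the formula for $D_n$ and the upper bound for $D_n^*$.

For the lower bound, take $Q$ optimal up to $o(\varepsilon)$. Then $\mathbb E|e^P-1|\lesssim\varepsilon$, so $P/\varepsilon$ is tight. By (11) it is bounded in $L^2$. By (8) and (10), $(\ell-e^P)/\varepsilon$ converges in law to $t_3Z+W$, with $W$ independent of $Z$. Fatou's lemma gives
$$\liminf\mathbb E|\ell-e^P|/\varepsilon\ge\mathbb E|t_3Z+W|\ge t_3\mathbb E|Z| .$$

**Step 4: the case $\varepsilon\to\varepsilon_0>0$.** Suppose $\tau_j\to t_j$. By (7), $\ell$ is uniformly integrable, and it has mean one. This identifies the limit of $\Lambda(1)$ in (8), and $\ell$ converges in law to
$$\ell_\infty=e^{t_3Z-t_3^2/2}\,e^{t_1Z'-t_1^2/2}.$$
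Now $1-\mathrm{TV}(\pi_S,Q)=\mathbb E\min(\ell,e^P)$, and $\mathbb E\min(e^{tZ-t^2/2},1)=1-\Psi(t)$. Taking $Q=\gamma$ and $Q=Q^*$ gives the formula for $D_n$ and the upper bound for $D_n^*$.

Let $Q$ be arbitrary. If $\|P\|_{L^2}\to\infty$, then (11) and $\mathbb Ee^P=1$ force $e^P\to0$ in probability. In that case $\mathbb E\min(\ell,e^P)\to0$.

Otherwise, by (10), $(\ell,P)$ converges in law to $(\ell_\infty,W)$, where $Z$ is independent of $(Z',W)$ and $\mathbb Ee^W\le1$. Then
$$\lim\mathbb E\min(\ell,e^P)\le\mathbb E[\ell_\infty;Z\le t_3/2]+\mathbb E[e^W;Z>t_3/2]\le1-\Psi(t_3).\qquad∎$$

## 4. Proof of Theorem 2(a) and (b)

### 4.1 Design and noise

Put $w_i^0=A''(f_{0i})$ and
$$|g|_0^2=\sum_iw_i^0g_i^2+\|g\|_{\mathbb H}^2,\qquad |g|_V^2=\mathbb E|g|_0^2\asymp n\,\mathcal N(g).$$

We use Oliveira's dimension-free form of Rudelson's inequality [O, Lemma 1]. Let $\zeta_i$ be i.i.d. in a separable Hilbert space, with $|\zeta_i|\le M$ and $\|\mathbb E\,\zeta_1\otimes\zeta_1\|\le1$. Then for $t\le1$,
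$$\mathbb P\Big(\Big\|\frac1n\sum_i\zeta_i\otimes\zeta_i-\mathbb E\,\zeta_1\otimes\zeta_1\Big\|\ge t\Big)\le4n^2e^{-cnt^2/M^2}.$$
Let $\zeta_i$ represent $g\mapsto\sqrt{nw_i^0}\,g_i$ in $(\mathbb H,|\cdot|_V)$. By (H1) we may take $M^2\asymp p$, so
$$\sup_{g\ne0}\Big|\frac{|g|_0^2}{|g|_V^2}-1\Big|=O_P\big(\sigma\sqrt{\log n}\big)=o_P(1). \tag{12}$$
Thus $\|g\|_\infty\lesssim\sigma|g|_0$ w.h.p. The reproducing kernel $C^0$ of $|\cdot|_0$ then satisfies
$$\sum_iw_i^0C^0(x,X_i)^2\le C^0(x,x)\lesssim\sigma^2 .$$

Let $e_i=Y_i-A'(f_{0i})$ and $\xi=\sum_ie_iC^0(\cdot,X_i)$. Then
$$\sum_ie_ig_i=\sum_iw_i^0\xi_ig_i+\langle\xi,g\rangle_{\mathbb H}\qquad(g\in\mathbb H), \tag{13}$$
and in particular $\xi\in E$.

Given the design, the $e_i$ are independent and centred. They have uniformly bounded exponential moments, because $A$ is finite and $f_0$ is bounded. The Marcinkiewicz–Zygmund inequality gives $\mathbb E(|\xi(x)|^j\mid X_1,\dots,X_n)\lesssim\sigma^j$ for each fixed $j\ge2$. Hence, for every $\eta>0$,
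$$\max_i|\xi_i|=O_P(n^\eta\sigma),\qquad \sum_i\xi_i^4=O_P(\varepsilon^2),\qquad |\xi|_0^2=O_P(p). \tag{14}$$
The last bound holds because the conditional mean of $|\xi|_0^2$ is $\sum_iw_i^0C^0(X_i,X_i)$.

### 4.2 The mode

We use the following standard consequence of convexity. Suppose $\max_i|f_i^\circ|\lesssim1$, and the derivative $L'(f^\circ)$ has dual norm $\vartheta=o(1/\sigma)$ with respect to $|\cdot|_0$. Then
$$|\hat f-f^\circ|_0\lesssim\vartheta. \tag{15}$$
Indeed, on the ball of radius $1/\sigma$ about $f^\circ$ the design values are bounded, so $L''\ge c|\cdot|_0^2$ there. Hence $L>L(f^\circ)$ on the sphere of radius $3\vartheta/c$, and the minimiser lies inside that sphere.

**Lemma 8.** *Assume (H1), (H2) and $\varepsilon=O(1)$. For every $\eta>0$,*
$$\max_i|\hat f_i-f_{0i}|=O_P(b_n+n^\eta\sigma),\qquad |\hat f-f^*|_0+\Big(\sum_i(\hat f_i-f_{0i})^2\Big)^{1/2}=O_P(b_n/\sigma+\sqrt p).$$
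*The bound on $\|f^*\|_{\mathbb H}$ in (H2) is needed only in the weaker form*
$$|\langle f^*,g\rangle_{\mathbb H}|\lesssim(b_n/\sigma)\,|g|_V. \tag{16}$$

*Proof.* Take $f^\circ=f^*+\xi$. By (13),
$$L'(f^\circ)g=\sum_i\big[A'(f_i^\circ)-A'(f_{0i})-w_i^0\xi_i\big]g_i+\langle f^*,g\rangle_{\mathbb H}.$$
W.h.p. each bracket is $O(|f_i^*-f_{0i}|+\xi_i^2)$. Markov's inequality gives $\sum_i(f^*_i-f_{0i})^2=O_P(b_n^2/\sigma^2)$. So $\vartheta=O_P(b_n/\sigma+\varepsilon)=o_P(1/\sigma)$. Now use (15) and (14). ∎

By Lemma 8 and (12), $|g|_\Gamma/|g|_V\to1$ in probability, uniformly in $g$. Hence $\max_i|\hat f_i|\lesssim1$ and $\max_iC_{ii}\lesssim\sigma^2$ w.h.p., with fixed constants. Proposition 6 holds for every sequence of such data sets, and therefore uniformly over them. This proves (a).

### 4.3 The lower bound

Choose a cube $\Delta\subset(0,1)^d$ on which $A'''(f_0)$ has constant sign and is bounded away from zero. We take the sign to be positive; the other case is identical.

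Place $p'\asymp p$ disjoint cubes $\Delta_j$ of side $p^{-1/d}$ inside $\Delta$. Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ with $0\le\phi\le1$, and let $\phi_j$ be its translate and dilate to $\Delta_j$. Let $\chi_j$ be the $\mathbb H$-orthogonal projection of $\sigma\phi_j$ on $E$. Then $\chi_j(X_i)=\sigma\phi_j(X_i)$.

**Lemma 9.** *W.h.p., for all $j$ and all $t\in\mathbb R^{p'}$,*
$$\#\{i:X_i\in\Delta_j\}\asymp\sum_i\phi_j(X_i)^3\asymp\sigma^{-2},\qquad \Big|\sum_jt_j\chi_j\Big|_0\lesssim|t|.$$
*In particular the $\chi_j$ are linearly independent.*

*Proof.* The first statement follows from Chernoff's bound and a union bound, since $\sigma^{-2}\ge n^c$. It bounds the design part of $|\sum t_j\chi_j|_0^2$. The supports are disjoint, so (H3) gives $\|\sigma\sum t_j\phi_j\|_{\mathbb H}^2\lesssim n\sigma^2|t|^2/p=|t|^2$. Projection does not increase this norm. ∎

Let $\varepsilon=O(1)$. By Lemma 8, w.h.p. $a_i\gtrsim1$ whenever $X_i\in\Delta$. Therefore, in $(E,|\cdot|_\Gamma)$,
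$$-6\langle T,\chi_j^{\otimes3}\rangle=\sigma^3\sum_ia_i\phi_j(X_i)^3\gtrsim\sigma .$$
The map $t\mapsto\sum t_j\chi_j$ is bounded, hence so is its third tensor power. Thus $\|\sum_j\chi_j^{\otimes3}\|_{\rm HS}\lesssim\sqrt p$. By Cauchy–Schwarz,
$$\tau_3=\sqrt6\,\|T\|_{\rm HS}\gtrsim p\sigma/\sqrt p=\varepsilon .$$
Together with (a), this proves (b). ∎

**Remark 10.** In the setting of (b), let $\mathsf t$ be the trace in (2). Lemma 9 gives $\|\mathsf D\chi_j\|\lesssim1$ and $\sum_j\|\mathsf D\chi_j\|^2\lesssim\mathsf t$. So $\|\mathsf D\chi_j\|^3\lesssim\mathsf t/p$ for some $j$, while $\nabla^3L(\hat f)[\chi_j^{\otimes3}]\gtrsim\sigma$. The right side of (2) is therefore at least of order $p\sigma=\sqrt{p^3/n}$.

## 5. Proof of Theorem 2(c)

Section 4.1 and Lemma 9 do not use $\varepsilon=O(1)$, and we work on the events described there. By (14) we may also assume $\max_i|\xi_i|=o(1)$. In this section put
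$$u_i=f_i-f_{0i},\qquad B_i=A(f_i)-A(f_{0i})-A'(f_{0i})u_i\gtrsim\min(u_i^2,|u_i|).$$

**Step 1: $n^{-1}\sum_iB_i\to0$ in posterior probability.** By (13), the posterior on $E$ is proportional to
$$\exp\Big\{\sum_i(w_i^0\xi_iu_i-B_i)\Big\}\,\Pi^\xi(df),$$
where $\Pi^\xi$ is the prior shifted by $\xi$. We have $|w_i^0\xi_iu_i|\le o(1)(1+B_i)$. For fixed $\eta>0$, the integral over $\{\sum B_i>\eta n\}$ is therefore eventually at most $e^{-\eta n/2}$.

To bound the total integral from below, restrict it to $\{\max_i|f_i-\xi_i-f_i^*|\le\delta\}$, with $\delta\in(0,1)$ fixed. There the integrand is eventually at least $e^{-M\delta^2n}$, with $M$ independent of $\delta$. By the Cameron–Martin formula and symmetry, the set has $\Pi^\xi$-measure at least
$$e^{-\|f^*\|_{\mathbb H}^2/2}\,\Pi\big(\max_i|f_i|\le\delta\big).$$
By (H2), $\|f^*\|_{\mathbb H}^2=o(n)$.

Let $\mathsf K_{ij}=(w_i^0w_j^0)^{1/2}k(X_i,X_j)$, and let $\Gamma^0$ be the centred Gaussian law with covariance $C^0$. Inserting the factor $\exp(-\frac12\sum w_i^0f_i^2)\le1$ gives
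$$\Pi\big(\max_i|f_i|\le\delta\big)\ge\det(I+\mathsf K)^{-1/2}\,\Gamma^0\big(\max_i|f_i|\le\delta\big).$$
The last probability tends to one by a union bound. Also $\operatorname{tr}[\mathsf K(I+\mathsf K)^{-1}]=\sum_iw_i^0C^0(X_i,X_i)\lesssim p$, and $\|\mathsf K\|\le n^{O(1)}$. Since
$$\log(1+x)\le\big(1+\log(1+x)\big)\frac x{1+x},$$
we get $\log\det(I+\mathsf K)\lesssim p\log n=o(n)$. The total integral is thus at least $e^{-M\delta^2n-o(n)}$. Taking $\delta$ small proves the claim.

**Step 2: reduction to a product measure.** We use Gaussian decoupling, as in [BB]. Write $f=f^\perp+\sum_jt_j\chi_j$, with $f^\perp$ orthogonal in $\mathbb H$ to every $\chi_j$. Let $G$ be the Gram matrix of the $\chi_j$ in $\mathbb H$. By Lemma 9, $G\preceq\kappa I$ for a constant $\kappa\ge1$. Adjoin the variable
$$y=(\kappa I-G)^{1/2}t+Z,$$
where $Z$ is an independent standard Gaussian vector. Doing this under both $\Pi_n$ and a nondegenerate Gaussian $Q$ leaves $\rho(\Pi_n,Q)$ unchanged.

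Condition on $\omega=(f^\perp,y)$. Under $Q$, the vector $t$ is conditionally Gaussian. Under $\Pi_n$, the quadratic terms add up to $-\kappa|t|^2/2$, and each $f_i$ depends on at most one $t_j$. So the $t_j$ are conditionally independent. Their conditional densities $e^{-U_j}$ depend only on $\omega$, and satisfy
$$U_j''(t_j+s)=\kappa+\sigma^2\sum_iA''\big(f_i+s\sigma\phi_j(X_i)\big)\phi_j(X_i)^2,$$
$$U_j'''(t_j+s)=\sigma^3\sum_iA'''\big(f_i+s\sigma\phi_j(X_i)\big)\phi_j(X_i)^3 .$$

Let $\rho_j(\omega)$ be the supremum of the affinity $\rho$ between $e^{-U_j}$ and one-dimensional Gaussian laws. Conditionals of Gaussians are Gaussian. Integrating one coordinate at a time therefore bounds the affinity of the two conditional laws of $t$ by $\prod_j\rho_j$. Cauchy–Schwarz in $\omega$ gives, for every $Q$,
$$\rho(\Pi_n,Q)^2\le\mathbb E_{\Pi_n}\prod_j\rho_j(\omega)^2. \tag{17}$$

**Step 3: many factors are non-Gaussian.** Fix $\delta\in(0,1)$ such that $A'''(f_0(x)+s)\gtrsim1$ for $x\in\Delta$ and $|s|\le2\delta$. If $|u_i|>\delta$, then (1) gives
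$$B_i=\int_0^{|u_i|}s\,A''(f_i-s\operatorname{sgn}u_i)\,ds\ge\tfrac12\delta^2e^{-K}A''(f_i).$$
For such $i$, using (1) again,
$$1+\sup_{|s|\le1}\big(A''+|A'''|\big)(f_i+s)\lesssim B_i .$$

Call $j$ *good* if $\sum_{X_i\in\Delta_j}B_i\le\eta\sigma^{-2}$, where $\eta>0$ is a sufficiently small constant. Split the sums for $U_j''$ and $U_j'''$ according to whether $|u_i|\le\delta$. By Lemma 9, every good $j$ satisfies
$$U_j''\lesssim1\quad\text{and}\quad U_j'''\gtrsim\sigma\quad\text{on }[t_j-1,t_j+1]. \tag{18}$$
By Step 1, with posterior probability tending to one, at least $p'/2$ indices are good.

Since $U_j''\ge1$ everywhere, the conditional variance of $t_j$ is at most $1$. Chebyshev's inequality, with an interval of length $8$, gives
$$\mathbb P\big(e^{-U_j(t_j)}<1/100\mid\omega\big)\le\tfrac1{16}+\tfrac8{100}<\tfrac16 .$$
By conditional independence, with probability tending to one this event occurs for at most $p'/4$ indices. So at least $p'/4$ indices are good and have $U_j(t_j)\le\log100$.

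Take such an index. Let $I$ be the unit interval adjacent to $t_j$ on the side where $U_j'(t_j)(t-t_j)\le0$. By (18), $U_j$ is bounded above by a constant on $I$.

Let $e^{-P}$ be any Gaussian density. By (18), the third differences of $U_j-P$ with step $1/4$ inside $I$ are at least of order $\sigma$. Hence $|U_j-P|\gtrsim\sigma$ at one or more of any four points of $I$ with spacing $1/4$. It follows that
$$\int\big(e^{-U_j/2}-e^{-P/2}\big)^2\gtrsim\int_I\min\big(1,(U_j-P)^2\big)\gtrsim\sigma^2 .$$
Thus $\rho_j\le1-c\sigma^2$ for at least $p'/4$ indices. Since $p\sigma^2=\varepsilon^2$, (17) gives
$$(1-D_n^*)^2\le o(1)+e^{-c'\varepsilon^2}\to0.\qquad∎$$

The final assertion of Theorem 2 follows from (b) and (c) by passing to subsequences.

## 6. Proof of Corollary 3

Let $s=\alpha+d/2$, $h=n^{-1/(2s)}$ and $p=h^{-d}$. Then $\mathcal N(g)\asymp\|g\|_2^2+h^{2s}\|g\|_{H^s}^2$.

* (H1) follows from the interpolation inequality $\|g\|_\infty\lesssim\|g\|_2^{1-d/(2s)}\|g\|_{H^s}^{d/(2s)}$.
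* (H3) follows from Plancherel's theorem, for any integer $l\ge s$.
* For (H2), we may assume $b\le s$. Extend $f_0$ to $H^b(\mathbb R^d)$, and obtain $f^*$ by deleting the frequencies above $1/h$. Then $\|f^*-f_0\|_2+h^s\|f^*\|_{H^s}\lesssim h^b$ and $\|f^*-f_0\|_\infty\lesssim h^{b-d/2}$. So (H2) holds with $b_n=h^{b-d/2}$.

Theorem 2 now gives statements 1–3.

For the Brownian prior, $\|g\|_{\mathbb H}^2=g(0)^2+\int g'^2$ and $p=\sqrt n$. Put $w=A''(f_0)q$. Choose positive $C^1$ functions $\bar w=\bar w_n$ with $\bar w\to w$ uniformly and $\|\bar w'\|_\infty=o(\sqrt n)$. Substitute
$$\zeta(x)=\int_0^x\sqrt{\bar w},\qquad g=\bar w^{-1/4}\,G\circ\zeta .$$
Direct differentiation, together with $g(0)^2\lesssim\sigma^2|g|_V^2$, shows that uniformly in $g$,
$$|g|_V^2=(1+o(1))\int_0^{\zeta(1)}(nG^2+G'^2).$$
By §4.2 the same holds for $|g|_\Gamma^2$, in probability. For $x\le y$, the reproducing kernel of the norm on the right is
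$$\bar C(x,y)=\frac{\cosh\big(\sqrt n\,\zeta(x)\big)\cosh\big(\sqrt n\,(\zeta(1)-\zeta(y))\big)}{(\bar w(x)\bar w(y))^{1/4}\,\sqrt n\,\sinh\big(\sqrt n\,\zeta(1)\big)} .$$

We may replace $(a_i,C)$ by $(A'''(f_{0i}),\bar C)$ in $\tau_1$ and $\tau_3$ at a cost $o_P(1)$. To see this, note that $2\tau_1$ is the dual norm of $g\mapsto\sum a_iC_{ii}g_i$. Similarly, $\sqrt6\,\tau_3$ is the Hilbert–Schmidt norm of the symmetric trilinear form associated with $\sum a_ig_i^3$. Changing the coefficients costs $o_P(1)$, by (5) and the bound $\sum_{i,j}|C_{ij}|^3\lesssim n\sigma^4=1$. Changing the Hilbert norm costs a factor $1+o_P(1)$.

The explicit kernel satisfies, for $0<x<1$,
$$0\le\bar C(x,y)\lesssim n^{-1/2}e^{-c\sqrt n|x-y|},\qquad \sqrt n\,\bar C\big(x,x+t/\sqrt n\big)\to\frac{e^{-\sqrt{w(x)}\,|t|}}{2\sqrt{w(x)}} .$$
In both double sums the diagonal contributes $O(n^{-1/2})$. The off-diagonal part is a U-statistic with variance $O(1/n)$. Dominated convergence for the means gives
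$$\tau_1^2\to\frac14\int\frac{(A'''(f_0)q)^2}{8w^{3/2}}\cdot\frac2{\sqrt w}=\frac{\mathcal I}{16},\qquad \tau_3^2\to\frac16\int\frac{(A'''(f_0)q)^2}{8w^{3/2}}\cdot\frac2{3\sqrt w}=\frac{\mathcal I}{72}.$$
Since $\frac1{16}+\frac1{72}=\frac{11}{144}$, the limits follow from (3). ∎

## 7. Proof of Theorem 4

Put $\bar\sigma=(nh)^{-1/2}$ and $r=h^\mu+\bar\sigma$. The form $J$ is equivalent to the squared $H^m$ norm, so $\|g\|_\infty\lesssim h^{-1/2}\|g\|$. Since $m\le\mu\le2m$,
$$|\lambda J(f_0,g)|\le\Big(\sum_\nu\frac{(\lambda\gamma_\nu)^2}{1+\lambda\gamma_\nu}f_0[\nu]^2\Big)^{1/2}\|g\|\lesssim h^\mu\|g\|. \tag{19}$$
Apply (12) and Lemma 8 to the spline problem. It has squared Hilbert norm $n\lambda J$, effective dimension $1/h$, $f^*=f_0$ and $b_n=h^{\mu-1/2}$. We obtain
$$\|\check f-f_0\|=O_P(r),\qquad \max_i|\check f_i-f_{0i}|=O_P(h^{\mu-1/2}+n^\eta\bar\sigma), \tag{20}$$
and, uniformly in $g,\tilde g\in H^m$,
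$$\Big|\frac1n\sum_iw_i^0g_i\tilde g_i-V(g,\tilde g)\Big|\le O_P\big(\bar\sigma\sqrt{\log n}\big)\|g\|\,\|\tilde g\|. \tag{21}$$

### Part (a)

Let $\mathcal L$ be the spline objective minus its minimum, so that $\Pi_n\propto e^{-\mathcal L}\Pi_0$. Fix a large $M$. On the ball $\|f-\check f\|\le Mr$, Taylor's formula, (20) and (21) give
$$\mathcal L(f)=\tfrac n2\|f-\check f\|^2+O_P(nr^3h^{-1/2}).$$
The range of $a$ says exactly that $nh^{3\mu-1/2}\to0$ and $nh^4\to\infty$. So the error is $o_P(1)$.

By convexity, w.h.p. both $\mathcal L$ and the quadratic exceed $M^2nr^2/4$ outside the ball. By (4), the set $\{\|f-f_0\|\le r\}$ has $\Pi_0$-mass at least $c_1e^{-c_2nr^2}$, because $r^{-1/\mu}\le1/h\le nr^2$.

Work on the event $\|\check f-f_0\|\le M_1r$, whose probability is close to one for large $M_1$. There both measures give the complement of the ball mass at most
$$c_1^{-1}\exp\big\{-nr^2\big(M^2/4-(M_1+1)^2-c_2\big)\big\}.$$
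This tends to zero when $M$ is large enough. On the ball, the ratio of the unnormalised densities tends uniformly to one. This proves (a).

### Part (b)

**The hypotheses.** Let $\|g\|_\theta^2=\sum\theta_\nu g[\nu]^2$. The prior is Gaussian with $\|g\|_{\mathbb H}^2=n\lambda J(g)+\|g\|_\theta^2$. Since $2\mu+1\le4m$,
$$1+(\nu/p)^{2m}\lesssim1+\lambda\gamma_\nu+\theta_\nu/n\lesssim1+(\nu/p)^{4m}.$$
The left inequality gives (H1). The right inequality gives (H3) with $l=2m$. Indeed, for $g\in C_c^\infty$, integration by parts and Bessel's inequality give $\sum_{\nu>m}\gamma_\nu^2g[\nu]^2\lesssim\|g^{(2m)}\|_2^2$.

Let $f^*=\sum_{\nu\le p}f_0[\nu]\varphi_\nu$. Then
$$\|f^*-f_0\|_2+p^{-m}J(f^*-f_0)^{1/2}\lesssim p^{-\mu},\qquad J(f^*)\lesssim1,\qquad \|f^*\|_\theta^2\lesssim p .$$
By interpolation, $\|f^*-f_0\|_\infty\lesssim p^{1/2-\mu}$. So (H2) holds with $b_n=p^{1/2-m}$. The bound (19) also holds for $f^*$, so by (16) Lemma 8 applies with the smaller value $b_n=p^{1/2-\mu}$.

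Since $\mu>1$, we have $p\le n^{1/3}$, and Theorem 2(a) gives $D_n\to0$. It remains to compare $\Gamma_n$ with $P_0$.

The measure $P_0$ is Gaussian, with Cameron–Martin norm $|\cdot|_V$. Its mean $\tilde f$ minimises $n\|f-\check f\|^2+\|f\|_\theta^2$. By the Gaussian relative entropy formula and Pinsker's inequality, it suffices to show two things: the form $|\cdot|_\Gamma^2-|\cdot|_V^2$ tends to zero in Hilbert–Schmidt norm on $(\mathbb H,|\cdot|_V)$, and $|\tilde f-\hat f|_V\to0$.

**The covariances.** The form $|\cdot|_0^2-|\cdot|_V^2$ is a centred sum of $n$ independent terms, each of Hilbert–Schmidt norm $O(\sigma^2)$. Its norm is therefore $O_P(\varepsilon)$. By the argument for (9) and by Lemma 8, the form $\sum(w_i-w_i^0)g_i^2$ has norm
$$\lesssim\sigma\Big(\sum_i(w_i-w_i^0)^2\Big)^{1/2}=O_P(b_n+\varepsilon).$$

**The means.** Put $v=\hat f-\check f$ and $c_i=A'(\hat f_i)-A'(\check f_i)-w_i^0v_i$. The first-order conditions for $\hat f$, $\check f$ and $\tilde f$ combine to give
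$$\langle\tilde f-\hat f,g\rangle_V=\sum_ic_ig_i+\Big[\sum_iw_i^0v_ig_i-nV(v,g)\Big],$$
where $\langle\cdot,\cdot\rangle_V$ is the inner product of $|\cdot|_V$. We have $\sqrt n\|g\|\le|g|_V$, and $\sqrt{n\log n}\,\bar\sigma^2\to0$ because $a<1/2$. By (21), it is therefore enough to prove
$$\|v\|=O_P(\bar\sigma),\qquad \sum_ic_i^2=o_P(1). \tag{22}$$

*Case $a\ge1/(2\mu+1)$.* Here $r\asymp\bar\sigma$ and $p^{-\mu}\asymp\sigma\le\bar\sigma$. Lemma 8 and (20) give the first bound in (22). Also $|c_i|\lesssim(\hat f_i-f_{0i})^2+(\check f_i-f_{0i})^2$. The same estimates then give, for small $\eta$,
$$\Big(\sum c_i^2\Big)^{1/2}=O_P\big(p^{1-\mu}+h^{\mu-1}+n^{\eta-1/2}h^{-1}\big)=o_P(1).$$

*Case $a<1/(2\mu+1)$.* Here $p=1/h$ for large $n$. Let $\bar f$ minimise the population objective
$$\int\{A(f)-A'(f_0)f\}\,q+\tfrac\lambda2J(f).$$
The argument for (15), together with (19), gives $\|\bar f-f_0\|\lesssim h^\mu$. In particular $\bar f$ is bounded. Its first-order condition is
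$$\lambda\gamma_\nu\bar f[\nu]=\int\{A'(f_0)-A'(\bar f)\}\varphi_\nu\,q,$$
so Bessel's inequality gives $\sum(\lambda\gamma_\nu\bar f[\nu])^2\lesssim h^{2\mu}$. Splitting at $\nu=1/h$ and using $2\mu+1\le4m$,
$$\|\bar f\|_\theta^2\lesssim\sum_{\nu\le1/h}\nu^{2\mu+1}f_0[\nu]^2+h^{-2\mu-1}\Big(\|\bar f-f_0\|^2+\sum_\nu(\lambda\gamma_\nu\bar f[\nu])^2\Big)\lesssim h^{-1}.$$

At $\bar f$, the derivative of the spline objective is a centred i.i.d. sum. Its dual norm with respect to $\sqrt n\|\cdot\|$ has second moment $O(n\bar\sigma^2)=O(1/h)$. The derivative of $L$ adds only $\langle\bar f,\cdot\rangle_\theta$, whose dual norm with respect to $|\cdot|_V$ is $O(h^{-1/2})$. Since $h^{-1/2}=o(1/\bar\sigma)$, (15) applies to both problems and gives
$$\|\hat f-\bar f\|+\|\check f-\bar f\|=O_P(\bar\sigma).$$
This proves the first bound in (22).

Finally, $|c_i|\lesssim(|\hat f_i-f_{0i}|+|\check f_i-f_{0i}|)\,|v_i|$. Hence, for small $\eta$,
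$$\Big(\sum c_i^2\Big)^{1/2}=O_P\big((h^{\mu-1/2}+n^\eta\bar\sigma)\,h^{-1/2}\big)=o_P(1).\qquad∎$$

## References

[B] C. Borell. Convex measures on locally convex spaces. *Ark. Mat.* 12 (1974).

[BB] R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276 (2019).

[CW] A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001).

[K] Anya Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262.

[KGB] M. Kasprzak, R. Giordano and T. Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. *J. Mach. Learn. Res.* 26 (2025).

[KK] Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

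[KS] Anya Katsevich and V. Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

[M] E. Milman. On the role of convexity in isoperimetry, spectral gap and concentration. *Invent. Math.* 177 (2009); arXiv:0712.4092.

[NO] D. Nualart and S. Ortiz-Latorre. Central limit theorems for multiple stochastic integrals and Malliavin calculus. *Stochastic Process. Appl.* 118 (2008).

[NR] I. Nourdin and J. Rosiński. Asymptotic independence of multiple Wiener–Itô integrals and the resulting limit laws. *Ann. Probab.* 42 (2014).

[O] R. I. Oliveira. Sums of random Hermitian matrices and an inequality by Rudelson. *Electron. Commun. Probab.* 15 (2010); arXiv:1004.3821.

[PK] A. Peiretti and M. Kasprzak. High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement. arXiv:2612.12017.

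[S] V. Spokoiny. Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038.

[SC] Z. Shang and G. Cheng. Gaussian approximation of general nonparametric posterior distributions. arXiv:1411.3686.

[SP] V. Spokoiny and M. Panov. Accuracy of Gaussian approximation in nonparametric Bernstein–von Mises theorem. arXiv:1910.06028.
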